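\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{lm}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{{\bf E}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Css}{C_{\rm ss}}
\newcommand{\Crc}{C_{\rm rc}}
\newcommand{\Ed}{E_{\rm d}}
\newcommand{\Dd}{\Delta_{\rm d}}
\newcommand{\Ds}{\Delta_{\rm s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Gaussian Relay Channels with Confidential Messages:\\
Beyond Compress-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the full-duplex Gaussian relay channel whose relay must help the
sender without learning the message. Its secrecy capacity is known for
degraded and reversely degraded channels. For every other noise covariance we
determine the secrecy capacity to first order in the reciprocal of the relay
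power, uniformly over sender powers bounded away from zero. Below an explicit
threshold on the sender's power, compress-and-forward is first-order optimal.
Above it, Gaussian compress-and-forward is not, and the optimum is attained by
a new lattice scheme in which the receiver recovers only the secret. We obtain
the corresponding results for deterministic encoders and for the ordinary
capacity. When both powers equal $P$, the secrecy capacity approaches its limit
at speed $1/P$, whereas the equivocation of deterministic encoders does so only
at speed $1/\sqrt P$. Finally, for independent noises, we show that the
standard inner bounds are not tight at finite powers, even with arbitrary
auxiliary random variables and any finite number of letters. This holds for the
He--Yener bound at all parameters. It holds for the Cover--El~Gamal bound on
the ordinary capacity whenever Gaussian compress-and-forward outperforms
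decode-and-forward.
\end{abstract}

\section{Introduction}

The information theoretic study of secrecy began with Shannon \cite{sh} and was
carried over to noisy channels by Wyner \cite{wy} and by Csisz\'ar and K\"orner
\cite{ck}. In their models the eavesdropper only listens. Oohama
\cite{oh01,oh06} placed the eavesdropper at the relay of the channel studied by
Cover and El~Gamal \cite{cg}, and called the resulting system the relay channel
with confidential messages (RCC). Its basic question is how much a node can
help to deliver a message that it is not allowed to learn.

For the Gaussian RCC, the results of \cite{oh06} and of Oohama and Watanabe
\cite{ow} answer this question for degraded and reversely degraded channels.
In both classes the relay adds nothing to the secrecy capacity. He and Yener
\cite{hy} showed that in other channels it can help by compress-and-forward.
They also obtained capacity results and outer bounds for models with orthogonal
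links. Without secrecy, the cut-set bound was shown to be loose by Wu, Barnes
and \"Ozg\"ur \cite{wbo} for an orthogonal relay link, and by Gohari and Nair
\cite{gn} and El~Gamal, Gohari and Nair \cite{egn} for the full-duplex channel.
On the achievability side, linear relaying can beat decode-and-forward and
compress-and-forward evaluated with Gaussian distributions \cite{emz}. To our
knowledge, no outer bound for the full-duplex Gaussian channel has been shown
to match the loss that a finite relay power causes in some coding scheme. Nor
was it known whether the inner bounds of \cite{cg} and \cite{hy} are tight for
this channel when their auxiliary random variables are unrestricted.

In this paper we treat the Gaussian RCC of \cite{oh06}, in which the signals of
the sender and the relay add at the receiver. We give a new inner bound in
closed form (Theorem~\ref{th:mf}). We then prove a converse showing that the
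better of this bound and compress-and-forward gives the secrecy capacity to
first order in the reciprocal of the relay power (Theorem~\ref{th:sto}). This
is our main result. The same converse gives the first-order behavior for
deterministic encoders (Theorem~\ref{th:det}) and for the ordinary capacity
(Corollary~\ref{co:cap}). We do not determine the exact capacities at finite
powers. We do prove, for independent noises, that the bound of \cite{hy} never
equals the secrecy capacity, and that the bound of \cite{cg} is below the
ordinary capacity throughout the compress-and-forward regime
(Theorem~\ref{th:strict}).

Several ingredients come from earlier work. Decoding only a linear function of
two observations goes back to K\"orner and Marton \cite{km}. We use lattice
cosets as secrets as in \cite{llbs}, dithering and scaling as in \cite{ez}, and
a modulo operation inside a recursion as in Tomlinson precoding \cite{to}.
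Modulo operations at a relay appear in \cite{zfpp}, for a two-hop channel with
a jamming receiver, and in \cite{gdy}, for orthogonal links without secrecy.
Our converse starts from the sufficient statistic used in \cite{oh06}. It
employs auxiliary receivers in the spirit of \cite{gn}, and a triangular
transport map as in \cite{ri}; transport was applied to relay channels in
\cite{bwo}. The idea of correlating the sender's input with the relay's
compressed observation, which underlies Theorem~\ref{th:strict}, was proposed
by Kang and Ulukus \cite{ku} as a possible improvement on compress-and-forward.

\section{Gaussian Relay Channels with Confidential Messages}

Logarithms are natural, and $C(x)=\frac12\log(1+x)$. At time $i$ the sender
transmits $X_i$ and the relay transmits $S_i$. The receiver and the relay
observe, respectively,
\[
Y_i=X_i+S_i+\xi_{1,i},\qquad Z_i=X_i+\xi_{2,i}.
\]
The pairs $(\xi_{1,i},\xi_{2,i})$ are i.i.d.\ zero mean Gaussian vectors. Their
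covariance matrix $\Sigma$ has variances $N_1,N_2>0$ and correlation
coefficient $\rho$, where $|\rho|<1$.

A code consists of an encoder that maps a uniform message $K_n\in{\cal K}_n$ to
$X^n$, relay functions $S_i=g_i(Z^{i-1})$, and a decoder that estimates $K_n$
from $Y^n$. The encoder may be stochastic. It is called deterministic if it is
a one-to-one map. For given $P_1,P_2>0$ we require
$\sum_i\E X_i^2\le nP_1$ and $\sum_i\E S_i^2\le nP_2$. A pair $(R_1,R_{\rm e})$
is achievable if some sequence of codes has vanishing error probability and
\[
\lim_{n\to\infty}\tfrac1n\log|{\cal K}_n|=R_1,\qquad
\liminf_{n\to\infty}\tfrac1nH(K_n|Z^n)\ge R_{\rm e}.
\]
We study three functions of $(P_1,P_2)$:
\begin{itemize}
\item the secrecy capacity $\Css$, the supremum of $R$ such that $(R,R)$ is
achievable;
\item the deterministic equivocation $\Ed$, the supremum of $R_{\rm e}$ over
pairs achievable with deterministic encoders;
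\item the ordinary capacity $\Crc$, the supremum of $R_1$ over achievable pairs.
\end{itemize}
They are nondecreasing, and they are concave by time sharing.

Let $\xi$ be the combination $\lambda\xi_1+(1-\lambda)\xi_2$ of least variance.
It is independent of $\xi_1-\xi_2$, and its variance is
\[
\sigma^2=\frac{(1-\rho^2)N_1N_2}{N_1+N_2-2\rho\sqrt{N_1N_2}}.
\]
Set
\[
\tau^2=N_2-\sigma^2,\qquad \delta=N_1-\sigma^2,\qquad
C_\infty(P)=C(P/\sigma^2)-C(P/N_2).
\]
The outer bound of \cite{oh06,ow} is $\max\{\Css,\Ed\}\le C_\infty(P_1)$. It is
tight for degraded channels ($\tau=0$) and for reversely degraded channels
($\delta=0$). From now on we assume $\tau>0$ and $\delta>0$, which always holds
if $\rho=0$.

Put $\zeta=\xi_2-\xi$. Then $\zeta$ is independent of $\xi$, has variance
$\tau^2$, and $\xi_1=\xi+\beta\zeta$ with $\beta^2\tau^2=\delta$ and
$\beta\ne1$. With $W=X+\xi$ we have
\begin{equation}\label{eq:W}
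Z=W+\zeta,\qquad Y=W+\beta\zeta+S=(1-\beta)(W-G),\qquad
G=-\frac{\beta Z+S}{1-\beta}.
\end{equation}
Note that $G^n$ is a function of $Z^n$.

Gaussian compress-and-forward with sender power $p\le P_1$ gives
\cite{cg,hy,zjgc}
\begin{equation}\label{eq:cf}
\Crc\ge C\Big(\frac{p}{\sigma^2+q(p)}\Big),\qquad
\min\{\Css,\Ed\}\ge C\Big(\frac{p}{\sigma^2+q(p)}\Big)-C\Big(\frac p{N_2}\Big),
\end{equation}
where $q(p)=\delta(p+\sigma^2)/(p+\sigma^2+P_2)$. We recall the computation in
Section V-A.

\section{Main Results}

This section contains the four theorems. They are proved in Section V.

\subsection{Deterministic Case}

Set
\[
\Dd=\min_{0\le p\le P_1}\Big\{C_\infty(P_1)-C_\infty(p)
+\frac{\delta p}{2\sigma^2P_2}\Big\}.
\]

\begin{Th}\label{th:det}
For every $\Sigma$ and $P_0>0$ there is a constant $c$ such that, for all
$P_1\ge P_0$ and $P_2>0$,
\[
(1-cP_2^{-1/18})\,\Dd\le C_\infty(P_1)-\Ed\le\Dd .
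\]
\end{Th}

The right inequality comes from (\ref{eq:cf}). Thus compress-and-forward with
power control is first-order optimal for deterministic encoders.

\subsection{Stochastic Case}

With a stochastic encoder the receiver need not find the transmitted codeword.
The following inner bound exploits this freedom.

\begin{Th}\label{th:mf}
For all $\Sigma$, $P_1$ and $P_2$,
\[
\Css\ge-\frac12\log\Big(e^{-2C_\infty(P_1)}+\frac{\delta}{P_2+\delta}\Big).
\]
\end{Th}

For example, let $N_1=N_2=1$, $\rho=0$ and $P_1=P_2=10$. The best secrecy rate
in (\ref{eq:cf}) is $0.266$ bit. Theorem~\ref{th:mf} gives $0.404$ bit, and
the outer bound $C_\infty(P_1)$ is $0.466$ bit.

To state the main result, set
\[
\Ds=\frac{\delta}{2\sigma^2P_2}\,
\min\Big\{P_1,\ \frac{N_2(P_1+\sigma^2)}{P_1+N_2}\Big\}.
\]

\begin{Th}\label{th:sto}
For every $\Sigma$ and $P_0>0$ there is a constant $c$ such that, for all
$P_1\ge P_0$ and $P_2>0$,
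\[
(1-cP_2^{-1/9})\,\Ds\le C_\infty(P_1)-\Css\le\Ds .
\]
\end{Th}

If $P_1\le\sigma\sqrt{N_2}$, the first term of the minimum is the smaller one,
and it is attained by compress-and-forward. If $P_1>\sigma\sqrt{N_2}$, the
second term is strictly smaller, and it is attained by Theorem~\ref{th:mf}.
Since $\Css$ is nondecreasing in $P_2$, we also get $\Css<C_\infty(P_1)$ at all
powers. Hence the two classes solved in \cite{oh06,ow} are the only ones for
which that outer bound is tight.

\subsection{Inner Bounds with Arbitrary Auxiliary Random Variables}

Let $\Gamma^k$ denote $k$ independent uses of the channel. Let ${\cal P}_k$ be
the set of tuples $(V,U,M,X,S,Y,Z,\hat Z)$ with the following properties. The
variables $X,S,Y,Z$ lie in $\mathbb R^k$, the others lie in arbitrary standard
Borel spaces, and $V$ is a function of $U$. The joint law has the form
\[
p(u)\,p(m,x|u)\,p(s|v)\,\Gamma^k(y,z|x,s)\,p(\hat z|z,s,u).
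\]
Finally, $\E|X|^2\le kP_1$, $\E|S|^2\le kP_2$, and
\begin{equation}\label{eq:feas}
I(Z;\hat Z|YSU)\le I(S;Y|U).
\end{equation}
For such a tuple set
\begin{align*}
A&=\min\{I(U;Z|SV)+I(X;Y\hat Z|SU),\ I(XS;Y)-I(Z;\hat Z|XYSU)\},\\
A_{\rm s}&=I(M;Y\hat Z|SU)-I(M;Z|SU).
\end{align*}
Define $R^{(k)}=\sup_{{\cal P}_k}A/k$ and
$R_{\rm s}^{(k)}=\sup_{{\cal P}_k}A_{\rm s}/k$.

The quantity $R^{(1)}$ is at least the bound of \cite[Theorem 7]{cg}, which
combines decode-and-forward with compress-and-forward. That bound has the
smaller quantity $I(S;Y|V)$ on the right of (\ref{eq:feas}); relaxations of
this kind are due to Chong, Motani and Garg \cite{cmg}. The quantity
$R_{\rm s}^{(1)}$ is the bound of \cite[Theorem 1 and Remark 4]{hy} with time
sharing.

\begin{Th}\label{th:strict}
Let $\rho=0$ and $k\ge1$. For all $N_1,N_2,P_1,P_2>0$,
\[
R_{\rm s}^{(k)}<\Css .
\]
If $\sigma^2+q(P_1)<N_2$, then also
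\[
R^{(k)}<\Crc .
\]
\end{Th}

The last condition says that the first rate in (\ref{eq:cf}) exceeds
$C(P_1/N_2)$. This is the regime in which Gaussian compress-and-forward
outperforms decode-and-forward (see \cite{egn}). The condition holds at all
powers if $N_2\ge N_1$, and for all large $P_2$ otherwise.

\section{Capacities at High Power}

We record two consequences. The first follows from Theorems~\ref{th:det} and
\ref{th:sto} and the identity
$C_\infty(p)=\frac12\log\frac{N_2}{\sigma^2}-C\big(\frac{\tau^2}{p+\sigma^2}\big)$.

\begin{co}\label{co:high}
If $P_1,P_2\to\infty$ in any manner, then
\[
\Css=\frac12\log\frac{N_2}{\sigma^2}
-(1+o(1))\Big(\frac{\tau^2}{2P_1}+\frac{\delta N_2}{2\sigma^2P_2}\Big).
\]
If in addition $P_1/\sqrt{P_2}\to\infty$, then
\[
\Ed=\frac12\log\frac{N_2}{\sigma^2}
-(1+o(1))\sqrt{\frac{\tau^2\delta}{\sigma^2P_2}} .
\]
\end{co}

To come within $\ep$ of the limit, a stochastic encoder therefore needs relay
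power of order $1/\ep$. A deterministic encoder needs order $1/\ep^2$, however
large $P_1$ is. By Remark~\ref{rem:S} below, order $1/\ep^2$ is also needed by
every code whose receiver decodes the relay's codewords, including the codes of
\cite{hy}.

\begin{co}\label{co:cap}
For fixed $P_1$ and $P_2\to\infty$, the ordinary capacity is
\[
\Crc=C\Big(\frac{P_1}{\sigma^2}\Big)-(1+o(1))\frac{\delta P_1}{2\sigma^2P_2}.
\]
For $\rho=0$ this reads
$\Crc=C\big(\frac{P_1}{N_1}+\frac{P_1}{N_2}\big)-(1+o(1))\frac{N_1P_1}{2N_2P_2}$.
\end{co}

\section{Proofs of the Theorems}

The first subsection proves the inner bounds and the second proves the outer
bounds. The third proves Theorem~\ref{th:strict}. We write
\[
P=P_1,\qquad \alpha_u=\frac{P}{P+u},\qquad m_u=\frac{Pu}{P+u},\qquad
\alpha=\alpha_{\sigma^2}.
\]
We shall use the identities
\begin{equation}\label{eq:id}
e^{2C_\infty(P)}=\frac{m_{N_2}}{m_{\sigma^2}}
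=\frac{N_2(P+\sigma^2)}{\sigma^2(P+N_2)},\qquad
\alpha\,e^{2C_\infty(P)}=\frac{m_{N_2}}{\sigma^2}.
\end{equation}

\subsection{Derivations of the Inner Bounds}

\begin{lm}\label{lm:multi}
Let $(\Omega,K,X^N)$ be independent of the noises, and let
$S_i=g_i(Z^{i-1},\Omega)$. Suppose that the power constraints hold for block
length $N$. Then
\[
N\Crc\ge I(K;Y^N|\Omega),\qquad N\Css\ge I(K;Y^N|\Omega)-I(K;Z^N|\Omega).
\]
\end{lm}

\begin{IEEEproof}
Fix a value of $\Omega$ and repeat the block independently. This gives a
memoryless wiretap channel from $K$ to $(Y^N,Z^N)$, in which the two expected
powers are input costs. Apply the channel coding theorem and the wiretap coding
theorem (\cite{ck}; see \cite{bl} for general alphabets and costs). Then
average over $\Omega$, using the concavity of $\Crc$ and $\Css$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:mf}]
Let $R$ be the claimed rate and put $a=P_2/(P_2+\delta)$. First suppose that
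$\alpha^2P_2\le a^2m_{N_2}$. Then
\[
m_{N_2}e^{-2R}=m_{\sigma^2}+\frac{m_{N_2}\delta}{P_2+\delta}
\ge m_{\sigma^2}+\alpha^2\delta=(1-\alpha)^2P+\alpha^2N_1\ge m_{N_1}.
\]
So $R\le C(P/N_1)-C(P/N_2)$, and a silent relay suffices.

Otherwise, choose $v<P_2$ so close to $P_2$ that
$\kappa=\alpha\sqrt{v/m_{N_2}}$ exceeds $a$. By \cite{elz} there are lattices
$\Lambda\subset\mathbb R^n$, one for each $n$, with the following three
properties.
\begin{itemize}
\item The uniform law on the Voronoi cell has second moment $nP_2$.
\item The cell has volume $(2\pi eP_2)^{n/2}e^{o(n)}$.
\item A vector $N_v\sim{\cal N}(0,vI_n)$ leaves the cell with probability
$\pi_n\to0$.
\end{itemize}
Reduction modulo $\Lambda$ takes values in the Voronoi cell.

We use $B$ blocks of length $n$, and subscripts now denote blocks. We need a
matrix $H$, with rows $b=2,\dots,B$ and columns $j=1,\dots,B$, such that
\[
H_{bb}=a,\qquad H_{bj}=0\ \ (j>b),\qquad HH^{T}=\kappa^2I.
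\]
Let $\cos\phi=a/\kappa$, let $e_1,\dots,e_B$ be the standard basis, and put
$u_1=e_1$. Take $\kappa(e_b\cos\phi+u_{b-1}\sin\phi)$ as row $b$, and put
$u_b=e_b\sin\phi-u_{b-1}\cos\phi$. By induction, $u_b$ is a unit vector
orthogonal to rows $2,\dots,b$. So $H$ has the required properties.

Let $X_1,\dots,X_B$ be independent with law ${\cal N}(0,PI_n)$. Let $\Omega$
consist of independent dithers $D_2,\dots,D_B$, uniform on the cell. Define
$K=(K_2,\dots,K_B)$ and the relay signals by $S_1=0$ and
\[
K_b=\Big[\alpha^{-1}\sum_{j\le b}H_{bj}X_j\Big]\bmod\Lambda,\qquad
S_b=\Big[D_b+\sum_{j<b}H_{bj}G_j\Big]\bmod\Lambda,
\]
with $G_j$ as in (\ref{eq:W}). The signal $S_b$ depends only on earlier blocks.
Because of the dither, it is uniform on the cell and independent of all the
$X_j$ and all the noises. In particular both power constraints hold.

The receiver forms
\[
L_b=aY_b+\frac1{1-\beta}\sum_{j<b}H_{bj}Y_j-D_b .
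\]
Substitute the first expression for $Y$ in (\ref{eq:W}) in block $b$, and the
second in the earlier blocks. This gives
\[
L_b\equiv\sum_{j\le b}H_{bj}W_j+a\beta\zeta_b-(1-a)S_b\pmod\Lambda .
\]
Hence $K_b-L_b$ is congruent to
\[
\sum_{j\le b}H_{bj}(X_j/\alpha-W_j)-a\beta\zeta_b+(1-a)S_b .
\]
These three terms are independent and have mean zero. The power of their sum is
\[
\frac{\kappa^2m_{\sigma^2}}{\alpha^2}+a^2\delta+(1-a)^2P_2
=v\,e^{-2C_\infty(P)}+\frac{\delta P_2}{P_2+\delta}=:v' .
\]
Reduction modulo $\Lambda$ does not increase differential entropy. Therefore
\[
h(K|Y_1,\dots,Y_B,\Omega)\le(B-1)\tfrac n2\log(2\pi ev').
\]

Given $Z_1,\dots,Z_B$ and $\Omega$, the vectors $\alpha^{-1}\sum_jH_{bj}X_j$
are independent Gaussian vectors with covariance
$\kappa^2\alpha^{-2}m_{N_2}I_n=vI_n$. Let $Q$ be the lattice point nearest to
$N_v$. Then
\[
h(K|Z_1,\dots,Z_B,\Omega)=(B-1)\,h(N_v\bmod\Lambda)
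\ge(B-1)\big[\tfrac n2\log(2\pi ev)-H(Q)\big].
\]
To bound $H(Q)$, condition on $Q\ne0$ and add to $Q$ an independent vector
uniform on the cell. Since $|Q|\le2|N_v|$, the Gaussian entropy bound gives
\[
H(Q)\le\log2+\pi_n\Big[\frac n2\log\Big(1+\frac{4v}{\pi_nP_2}\Big)+o(n)\Big]=o(n).
\]
Lemma~\ref{lm:multi} now yields $\Css\ge\frac{B-1}{2B}\log(v/v')$. Let
$B\to\infty$ and $v\to P_2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the right inequalities in Theorems \ref{th:det} and
\ref{th:sto}]
We first recall how (\ref{eq:cf}) arises. Take independent Gaussian inputs of
powers $p$ and $P_2$, and put $Y'=Y-S$. Let $\hat Z$ be $Z$ plus Gaussian noise,
with $I(Z;\hat Z|Y')=C(P_2/(p+N_1))$. Given $Y'$, the variables $W$ and $Z$
determine each other. Hence
\[
I(W;Y'\hat Z)=\frac12\log\frac{p+N_1+P_2}{\delta}
=C\Big(\frac{p+\sigma^2}{q(p)}\Big).
\]
So $(Y',\hat Z)$ is equivalent to an observation of $W$ in Gaussian noise of
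variance $q(p)$. The bounds on $\Crc$ and $\Css$ follow from
\cite[Theorem 6]{cg} and \cite[Theorem 1]{hy}. The bound on $\Ed$ follows from
the deterministic codes of \cite{cg} and $I(K_n;Z^n)\le nC(p/N_2)$.

Since $C(p/u)$ is convex in $u$,
\[
C\Big(\frac p{\sigma^2}\Big)-C\Big(\frac p{\sigma^2+q(p)}\Big)
\le\frac{p\,q(p)}{2\sigma^2(p+\sigma^2)}\le\frac{\delta p}{2\sigma^2P_2}.
\]
This proves $C_\infty(P)-\Ed\le\Dd$. With $p=P$ it also gives the first term of
$\Ds$. Theorem~\ref{th:mf} gives
$C_\infty(P)-\Css\le\delta e^{2C_\infty(P)}/(2P_2)$, which is the second term
by (\ref{eq:id}).
\end{IEEEproof}

\subsection{Derivations of the Outer Bounds}

In this subsection and in Appendix A, the letters $X,S,Y,Z,W,G$ denote vectors
of length $n$, and all entropies and mutual informations are divided by $n$. We
write
\[
\ip FT=\tfrac1n\E[F\cdot T],\qquad \|F\|^2=\ip FF,\qquad
\mmse(F|T)=\|F-\E[F|T]\|^2 .
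\]
Constants in $O(\cdot)$ depend only on $\Sigma$ and $P_0$.

Let $(K,X)$ be any pair independent of the noises with $\|X\|^2\le P$. Let the
relay functions be arbitrary, subject to $\|S\|^2\le P_2$. Set
\[
\Delta=C_\infty(P)-I(K;Y)+I(K;Z).
\]
By Fano's inequality, the equivocation rate of a reliable code is at most
$C_\infty(P)-\Delta+o(1)$, where $K$ is its message. For a deterministic encoder
we may take $K=X$. It therefore suffices to bound $\Delta$ from below.

Let $(B_u)_{u\ge0}$ be a standard Brownian motion in $\mathbb R^n$, independent
of $(K,X)$, and put $W_u=X+B_u$. By (\ref{eq:W}) we may take $W=W_{\sigma^2}$
and $Z=W_{N_2}$. Then $Y$ is a function of $(W,Z)$. The I-MMSE relation
\cite{gsv} states that
\begin{equation}\label{eq:immse}
I(X;W_a)-I(X;W_b)=\int_a^b\frac{\mmse(X|W_u)}{2u^2}\,du ,
\end{equation}
and it also holds conditionally on $K$.

Define $p\in[0,P]$ by $\mmse(X|Z)=pN_2/(p+N_2)$. If $J_u$ is the Fisher
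information of $W_u$ per coordinate, then $\mmse(X|W_u)=u-u^2J_u$. By Stam's
inequality \cite{st}, the function $1/J_u-u$ is nondecreasing, and it equals
$p$ at $u=N_2$. Hence
\begin{equation}\label{eq:cross}
I(X;W_a)-I(X;W_b)\ge C(p/a)-C(p/b)\qquad(N_2\le a\le b\le\infty),
\end{equation}
and the reverse inequality holds for $0<a\le b\le N_2$.

The next lemma is the core of the converse. It says that $\Delta$ can be small
only if $Y$ describes the noise $W-X$ very finely.

\begin{lm}\label{lm:key}
There is $\theta_0>0$, depending only on $\Sigma$ and $P_0$, with the following
property. Let $0<\theta\le\theta_0$ and $\ep=\theta^9$, and suppose that
$\Delta\le\ep$. Then
\begin{equation}\label{eq:keya}
\Delta\ge C_\infty(P)-C_\infty(p)+\frac\alpha2\,e^{-2I(W;Y|X)}-O(\theta\ep).
\end{equation}
Moreover, for some $u_0=(1+O(\theta))P^2/\sigma^2$,
\begin{equation}\label{eq:keyb}
I(X;Y|K)\ge I(X;W_{u_0}|K)-O(\theta).
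\end{equation}
\end{lm}

Appendix A contains the proof. The power and the causality of the relay limit
how fine this description can be.

\begin{lm}\label{lm:power}
Let $Z'=X+\xi'$, where $\xi'\sim{\cal N}(0,LI_n)$ is independent of everything
else. Then
\[
e^{-2I(W;Y|X)}\ge\frac{\delta}{P_2+N_1+L}\,e^{2I(X;Y|Z')}.
\]
\end{lm}

\begin{IEEEproof}
Given $(X,W)$, the outputs $Y^{i-1}$ and the noises $\zeta^{i-1}$ determine
each other, by (\ref{eq:W}) and induction on $i$. They also determine $S_i$.
The chain rule thus gives $h(Y|XW)=\frac12\log(2\pi e\delta)$. Next,
$h(Y|X)=h(Y|Z')-I(X;Y|Z')$. Finally $Y-Z'=S+\xi_1-\xi'$, and $S_i$ is
independent of $(\xi_{1,i},\xi_i')$. Hence
$h(Y|Z')\le\frac12\log(2\pi e(P_2+N_1+L))$.
\end{IEEEproof}

In both proofs below we may assume that $P_2$ is large, by increasing $c$. We
take $\ep=\Dd$ or $\ep=\Ds$, and put $\theta=\ep^{1/9}$ and $L=\theta P_2$. In
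both cases $1/P_2=O(\ep)$, so $L\ge\max\{N_1,N_2\}$. If $\Delta>\ep$ there is
nothing to prove. If $\Delta\le\ep$, the two lemmas and (\ref{eq:id}) give
\begin{equation}\label{eq:master}
\Delta\ge C_\infty(P)-C_\infty(p)
+(1-O(\theta))\frac{\delta\,m_{N_2}}{2\sigma^2P_2}\,
e^{2[I(X;Y|Z')-C_\infty(P)]}-O(\theta\ep).
\end{equation}

\begin{IEEEproof}[Proof of the left inequality in Theorem \ref{th:det}]
Let $K=X$ and $\ep=\Dd$. Evaluating the minimum in $\Dd$ at
$\min\{P,\sqrt{P_2}\}$ shows that $\ep=O(P_2^{-1/2})$. So
$\theta=O(P_2^{-1/18})$. By (\ref{eq:cross}),
\[
I(X;Y|Z')\ge I(X;Y)-I(X;Z')\ge C_\infty(P)-\ep+C(p/N_2)-C(p/L).
\]
Since $m_{N_2}(1+p/N_2)\ge p$, inequality (\ref{eq:master}) becomes
\[
\Delta\ge C_\infty(P)-C_\infty(p)
+(1-O(\theta))\frac{\delta}{2\sigma^2P_2}\cdot\frac{p}{1+p/L}-O(\theta\ep).
\]
As $\Delta\le\ep$, this forces $p/(1+p/L)=O(\ep P_2)=O(\theta^8L)$, and so
$p/L=O(\theta)$. Therefore $\Delta\ge(1-O(\theta))\Dd$.
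\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{co:cap}]
The preceding proof applies to every $X$. Together with $I(X;Z)\le C(P/N_2)$,
it gives $I(X;Y)\le C(P/\sigma^2)-(1-o(1))\Dd$. The derivative of $C_\infty$ is
bounded away from zero on $[0,P]$. Hence $\Dd=\delta P/(2\sigma^2P_2)$ for
large $P_2$. Achievability follows from (\ref{eq:cf}) as in Section V-A.
\end{IEEEproof}

\begin{rem}\label{rem:S}
Suppose that a stochastic code lets the receiver recover $S$, in the sense that
$H(S|Y)\to0$ as $n\to\infty$. Put $a=\max\{N_1,N_2\}$. By (\ref{eq:cross}),
\[
I(X;Y|Z')\ge I(X;X+\xi_1)-I(X;Z')-o(1)\ge C(p/a)-C(p/L)-o(1).
\]
This differs by a bounded amount from the estimate used for
Theorem~\ref{th:det}. The same argument therefore bounds $\Delta$ below by a
positive constant times $\Dd$ when $P_2$ is large.
\end{rem}

\begin{IEEEproof}[Proof of the left inequality in Theorem \ref{th:sto}]
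Let $\ep=\Ds$. It is of exact order $1/P_2$, uniformly in $P\ge P_0$. We claim
that
\begin{equation}\label{eq:claim}
I(X;Y|Z')\ge C_\infty(P)+\min\{C(P/N_2),\,C(\sigma^2/P)\}-O(\theta).
\end{equation}
If $P>1/\theta$, the minimum is $O(\theta)$, and the claim follows from
\[
I(X;Y|Z')\ge I(K;Y|Z')\ge I(K;Y)-I(K;Z')\ge I(K;Y)-I(K;Z)\ge C_\infty(P)-\ep .
\]
If $P\le1/\theta$, then $I(X;Z')\le C(P/L)=O(\theta)$. Put
$a=\max\{u_0,N_2\}$. Then $I(K;Z)\ge I(K;W_a)$ and
$I(X;W_{u_0}|K)\ge I(X;W_a|K)$. By (\ref{eq:keyb}) and (\ref{eq:cross}),
\begin{align*}
I(X;Y|Z')&\ge I(K;Y)+I(X;Y|K)-O(\theta)\\
&\ge C_\infty(P)+I(K;W_a)+I(X;W_a|K)-O(\theta)\\
&=C_\infty(P)+I(X;W_a)-O(\theta)\ \ge\ C_\infty(P)+C(p/a)-O(\theta).
\end{align*}
By (\ref{eq:keya}) we have
\[
\frac{\tau^2(P-p)}{2(P+N_2)^2}\le C_\infty(P)-C_\infty(p)=O(\ep).
\]
Hence $p=(1-O(\theta))P$, and (\ref{eq:claim}) follows.

Substituting (\ref{eq:claim}) in (\ref{eq:master}), we obtain
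\[
\Delta\ge(1-O(\theta))\frac{\delta\,m_{N_2}}{2\sigma^2P_2}
\min\Big\{1+\frac P{N_2},\,1+\frac{\sigma^2}P\Big\}-O(\theta\ep)
=(1-O(\theta))\Ds .
\]
Since $\theta=O(P_2^{-1/9})$, the proof is complete.
\end{IEEEproof}

\subsection{Strict Improvement of the Known Inner Bounds}

A scheme that makes real use of compression can be changed so that the sender
takes over a small part of the relay's transmission. The next lemma says that
this saves relay power at a negligible cost.

\begin{lm}\label{lm:save}
Let $\rho=0$, and fix $k,N_1,N_2,P_1,P_2$ and $c_0>0$. For every $\ep>0$ there
is $t\in(0,P_2)$ such that every tuple in ${\cal P}_k$ with
$I(X;\hat Z|YSU)\ge c_0$ satisfies
\[
\Crc(P_1+\ep t,P_2-t)\ge A/k-\ep t,\qquad
\Css(P_1+\ep t,P_2-t)\ge A_{\rm s}/k-\ep t .
\]
\end{lm}

Appendix B contains the proof.

\begin{IEEEproof}[Proof of Theorem \ref{th:strict}]
Given $(S,U)$, observing $Y$ is the same as observing $X+\xi_1$. One of
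$X+\xi_1$ and $Z$ is a stochastically degraded version of the other. Hence
every tuple in ${\cal P}_k$ satisfies
\begin{align*}
A&\le k\,C\big(P_1/\min\{N_1,N_2\}\big)+I(X;\hat Z|YSU),\\
A_{\rm s}&\le k\,[C(P_1/N_1)-C(P_1/N_2)]^++I(X;\hat Z|YSU).
\end{align*}
We always have $\sigma^2+q(P_1)<N_1$. So if $\sigma^2+q(P_1)<N_2$, then
(\ref{eq:cf}) gives $\Crc>C(P_1/\min\{N_1,N_2\})$. We also have
$\Css>[C(P_1/N_1)-C(P_1/N_2)]^+$. For $N_1\le N_2$ this follows from
(\ref{eq:cf}). For $N_1>N_2$ it holds because $\Css$ is concave, nonnegative,
and positive for large $P_2$.

Let $(F,A')$ be $(\Css,A_{\rm s})$ or, under the condition of the theorem,
$(\Crc,A)$. By the above there is $c_0>0$ such that $A'\le kF(P_1,P_2)-c_0$
whenever $I(X;\hat Z|YSU)<c_0$.

For the other tuples, let $(\mu,\nu)$ be a supergradient of $F$ at $(P_1,P_2)$.
By Theorem~\ref{th:sto} or Corollary~\ref{co:cap}, $F(P_1,P_2)$ is strictly
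below its limit as $P_2\to\infty$. So $\nu>0$. Lemma~\ref{lm:save} with
$\ep=\nu/(2+2\mu)$ gives
\[
A'/k\le F(P_1,P_2)+\mu\ep t-\nu t+\ep t=F(P_1,P_2)-\nu t/2 .
\]
Neither $c_0$ nor $t$ depends on the tuple. Hence $\sup A'/k<F(P_1,P_2)$.
\end{IEEEproof}

\appendix

\subsection{Proof of Lemma \ref{lm:key}}

Take $\theta_0$ so small that $3\theta_0\le\tau^2/2$; we decrease it further
where needed. For $u>0$ put
\[
e_u=X/P-B_u/u,\qquad r_u=\E[e_u|W_u].
\]
Then $X=\alpha_uW_u+m_ue_u$ and $\|e_u\|^2\le1/m_u$. Consequently
\begin{equation}\label{eq:r}
m_u-\mmse(X|W_u)\ge m_u^2\|r_u\|^2 .
\end{equation}
For $u<u'$ we have $\E[e_u|X,W_{u'}]=e_{u'}$ and $r_u=\E[e_u|W_u,W_{u'}]$.
Hence $\E[r_u|W_{u'}]=r_{u'}$, and $\|r_u\|$ is nonincreasing.

\emph{Step 1: Four nonnegative losses.}
Let $s=\sigma^2+t$ with $t\in[\theta,2\theta]$. Define
\[
a_s=\frac{P+\sigma^2}{P+s},\qquad \tilde Y=a_sW_s-G,\qquad D=W-a_sW_s .
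\]
By (\ref{eq:W}), $Y=(1-\beta)(\tilde Y+D)$. Since $\tilde Y$ is a function of
$(W_s,Z)$, the chain $K\to X\to W_s\to\tilde Y$ is Markov.

By the Brownian bridge formula, $B_{\sigma^2}=(\sigma^2/s)B_s+N'$. Here $N'$ is
Gaussian with variance $\sigma^2t/s$ and is independent of $(K,X,W_s,Z)$.
Substitution gives
\begin{equation}\label{eq:D}
D=t\alpha_se_s+N'.
\end{equation}
The Gaussian entropy bound now yields
\[
h(D)-h(N')\le C(t\alpha_s/\sigma^2)=C(P/\sigma^2)-C(P/s).
\]
Also $h(D|K\tilde Y)=h(N')+I(e_s;D|K\tilde Y)$. Therefore
\begin{align*}
I(K;Y)&\le I(K;\tilde Y)+I(K;D|\tilde Y)\\
&\le I(K;W_s)-I(K;W_s|\tilde Y)+C(P/\sigma^2)-C(P/s)-I(e_s;D|K\tilde Y).
\end{align*}
Since $I(K;W_s)-I(K;Z)=I(X;W_s|Z)-I(X;W_s|KZ)$, we obtain
\begin{equation}\label{eq:four}
\Delta\ge A_1(s)+A_2+A_3+A_4,
\end{equation}
where
\begin{align*}
A_1(s)&=C(P/s)-C(P/N_2)-I(X;W_s|Z), & A_2&=I(X;W_s|KZ),\\
A_3&=I(e_s;D|K\tilde Y), & A_4&=I(K;W_s|\tilde Y).
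\end{align*}
All four terms are nonnegative, so each is at most $\ep$. We also have
$A_1(\sigma^2)\le\ep$, because $I(K;Y)-I(K;Z)\le I(X;W|Z)$.

\emph{Step 2: Consequences of the first three losses.}
By (\ref{eq:immse}) and (\ref{eq:r}),
$A_1(\sigma^2)\ge\frac12\int_{\sigma^2}^{\sigma^2+\theta}\alpha_u^2\|r_u\|^2du$.
Hence
\begin{equation}\label{eq:rsmall}
\|r_u\|^2=O(\ep/\theta)\qquad(u\ge\sigma^2+\theta).
\end{equation}
The reverse form of (\ref{eq:cross}) gives, for $\sigma^2\le a\le N_2$,
\[
A_1(a)\ge\int_a^{N_2}\frac{P-p}{2(p+u)(P+u)}\,du .
\]
For $a=\sigma^2$ the integral is $C_\infty(P)-C_\infty(p)$, which is therefore
at most $\ep$. The integrand varies by a bounded factor, so it is $O(\ep)$.
Thus
\begin{equation}\label{eq:A1}
A_1(s)\ge C_\infty(P)-C_\infty(p)-O(\theta\ep).
\end{equation}
Next, $\mmse(X|KW_u)$ is nondecreasing in $u$. So $A_2\le\ep$ and
(\ref{eq:immse}) imply
\begin{equation}\label{eq:A2}
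\mmse(X|KW_u)=O(\ep)\qquad(u\le\sigma^2+\tau^2/2).
\end{equation}
Finally, (\ref{eq:D}) is a Gaussian channel with input $e_s$, in which the
squared gain divided by the noise variance is at least $\theta\alpha_s^2$. The
I-MMSE relation gives
$A_3\ge\frac12\theta\alpha_s^2\,\mmse(e_s|K\tilde YD)$. Hence
\begin{equation}\label{eq:A3}
\mmse(e_s|K\tilde YD)=O(\ep/\theta).
\end{equation}

We now fix $s$. Divide $[\sigma^2+\theta,\sigma^2+2\theta]$ into
$\lceil\theta^{-3}\rceil$ equal intervals. By (\ref{eq:rsmall}), one of them,
say $[s,s']$, satisfies
\begin{equation}\label{eq:pigeon}
\|r_s\|^2-\|r_{s'}\|^2=O(\theta^2\ep),\qquad s'-s\ge\theta^4/2 .
\end{equation}

\emph{Step 3: Proof of (\ref{eq:keyb}).}
Write $W_s-W=(t/\tau^2)\zeta+N''$. Here $N''$ is Gaussian with variance
$t(1-t/\tau^2)$ and is independent of $(K,X,W,Z)$. Then
\[
D=\big[(1-a_s)W-a_s(t/\tau^2)\zeta\big]-a_sN''.
\]
As $1-a_s=t/(P+s)$, the bracket has power $O(\theta^2)$. The last term has
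variance of order $\theta$. Therefore
\begin{equation}\label{eq:Dsmall}
I(KXWZ;D)=O(\theta).
\end{equation}
Let $\tilde e$ be $e_s$ plus independent Gaussian noise of variance $\theta$.
Then $(K,X,P\tilde e)$ has the law of $(K,X,W_{u_0})$ with
$u_0=P^2(1/s+\theta)$. The pairs $(\tilde Y,D)$ and $(Y,D)$ determine each
other. By (\ref{eq:Dsmall}) and (\ref{eq:A3}),
\[
I(X;\tilde e|K)\le I(X;YD|K)+I(e_s;\tilde e|K\tilde YD)
\le I(X;Y|K)+O(\theta)+O(\ep/\theta^2).
\]
This proves (\ref{eq:keyb}).

\emph{Step 4: Adding a fine observation of $W_s$.}
Put $\omega=\ep/\theta^2=\theta^7$. Let $W^+$ be $W_s$ plus independent
Gaussian noise of variance $\omega$, and let $Y^+=(\tilde Y,W^+)$. The chain
$K\to X\to W_s\to Y^+$ is Markov.

Given $X$, the vectors $W_s$ and $-se_s$ differ by a constant. So
(\ref{eq:A3}) gives $\mmse(W_s|KX\tilde YD)=O(\ep/\theta)$, and hence
$I(W_s;W^+|KX\tilde YD)=O(\ep/(\theta\omega))=O(\theta)$. Using $W=a_sW_s+D$,
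$a_s\le1$ and (\ref{eq:Dsmall}), we get
\begin{align}
h(W_s|Y^+)&\ge h(W_s|KX\tilde YD)-O(\theta)\ge h(W|KXYD)-O(\theta)\nonumber\\
&\ge h(W|XY)-O(\theta)=\tfrac12\log(2\pi e\sigma^2)-I(W;Y|X)-O(\theta).
\label{eq:hlow}
\end{align}
The right side is finite, by the proof of Lemma~\ref{lm:power}.

By the Markov chain, $I(K;W_s|Y^+)=I(K;W_s)-I(K;Y^+)\le A_4$. Similarly, by
(\ref{eq:immse}) and (\ref{eq:A2}),
\[
I(X;W_s|KY^+)\le I(X;W_s|K)-I(X;W^+|K)=O(\omega\ep).
\]
Adding these two bounds gives
\begin{equation}\label{eq:Iup}
I(X;W_s|Y^+)\le A_4+O(\omega\ep).
\end{equation}

\emph{Step 5: A lower bound on $A_4$.}
Let $T_i$ be the image of the $i$th coordinate of $W_s$ under the increasing
map that sends its conditional law, given $Y^+$ and the earlier coordinates, to
${\cal N}(0,1)$. Then $T=(T_1,\dots,T_n)$ is a function of $(W_s,Y^+)$. It is
standard Gaussian and independent of $Y^+$.

Under this conditioning the $i$th coordinate equals $\psi(T_i)$ for a
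nondecreasing function $\psi$. Integration by parts and Jensen's inequality
give
\[
\E[\psi(T_i)T_i]\ge\E\psi'(T_i)\ge\exp\E\log\psi'(T_i)
=\frac{e^{h(\psi(T_i))}}{\sqrt{2\pi e}},
\]
where the last entropy is that of a scalar and is not divided by $n$. Average
over the conditioning and over $i$, and apply Jensen's inequality again. With
(\ref{eq:hlow}) this yields
\begin{equation}\label{eq:WT}
\ip{W_s}T\ge\frac{e^{h(W_s|Y^+)}}{\sqrt{2\pi e}}
\ge(1-O(\theta))\,\sigma e^{-I(W;Y|X)}.
\end{equation}
Since $X=\alpha_sW_s+m_se_s$ and $e_s\to W_s\to T$ is Markov,
\begin{equation}\label{eq:XT}
\ip XT=\alpha_s\ip{W_s}T+m_s\ip{r_s}T .
\end{equation}

We show that the last term is negligible. The divergence of a law from the
standard Gaussian law is at least half its squared mean. Hence, for every
random variable $F$,
\begin{equation}\label{eq:T1}
\|\E[T|F]\|^2\le2I(T;F).
\end{equation}
Let $W'$ be $W_s$ plus fresh Gaussian noise of variance $s'-s$, and put
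$r'=\E[r_s|W']$. The pair $(W_s,W')$ has the law of $(W_s,W_{s'})$. So
(\ref{eq:pigeon}) and (\ref{eq:rsmall}) give
$\|r_s-r'\|^2=O(\theta^2\ep)$ and $\|r'\|^2=O(\ep/\theta)$. Moreover,
$\mmse(W_s|Y^+)\le\omega$ implies
\[
I(T;W')\le I(T;W'|Y^+)\le I(W_s;W'|Y^+)\le\frac{\omega}{2(s'-s)}=O(\theta^3).
\]
By (\ref{eq:T1}),
\begin{equation}\label{eq:rT}
|\ip{r_s}T|\le\|r_s-r'\|+\|r'\|\sqrt{2I(T;W')}=O(\theta\sqrt\ep).
\end{equation}

On the other hand, $T$ is independent of $W^+$, and
$\|X-\alpha_sW^+\|^2\le m_s+\omega$. Apply (\ref{eq:T1}) with $F=(X,Y^+)$, and
then (\ref{eq:Iup}):
\[
\ip XT=\ip{X-\alpha_sW^+}{\E[T|XY^+]}
\le\sqrt{2(m_s+\omega)(A_4+O(\omega\ep))}.
\]
Combining this with (\ref{eq:WT}), (\ref{eq:XT}), (\ref{eq:rT}) and
$A_4\le\ep$, we find
\[
\alpha_s\sigma e^{-I(W;Y|X)}\le\sqrt{2m_sA_4}+O(\theta\sqrt\ep).
\]
Square both sides and use $\alpha_s^2\sigma^2/m_s=(1-O(\theta))\alpha$. This
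gives
\[
A_4\ge\frac\alpha2\,e^{-2I(W;Y|X)}-O(\theta\ep).
\]
Together with (\ref{eq:four}) and (\ref{eq:A1}), this proves (\ref{eq:keya}).
\hfill\IEEEQED

\subsection{Proof of Lemma \ref{lm:save}}

In this appendix informations are not normalized. The positive constants
$c,c_1,c_2,c_3$ and those in $O(\cdot)$ depend only on
$k,N_1,N_2,P_1,P_2,c_0$, and not on the tuple. A \emph{letter} means $k$
channel uses. For the statement on $\Crc$ we take $M=X$. Put $Y'=X+\xi_1$.

\emph{Step 1: Two normalizations.}
First, replace $\hat Z$ by $(S',\hat Z')$, where $S'$ is drawn afresh from
$p(s|V)$ and $\hat Z'$ is drawn from $p(\hat z|Z,S',U)$. Given $U$, the
variable $S$ is independent of $(M,X,Y',Z)$. So no term in $A$, $A_{\rm s}$,
(\ref{eq:feas}) or the hypothesis changes. We may thus assume that $\hat Z$ is
generated from $(Z,U)$ alone.

Second, let $\vartheta\in(0,\frac12]$; it is chosen in Step 4. With probability
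$\vartheta$, recorded in $V$, use instead the tuple with $X=0$, constant
auxiliary variables, and Gaussian $S$ of power $P_2$. This lowers $A$ and
$A_{\rm s}$ by at most $O(\vartheta)$. It gives (\ref{eq:feas}) a slack of at
least $c\vartheta$, and it keeps $I(X;\hat Z|YSU)\ge c_0/2$.

We call the resulting law the \emph{base law}. With $r=I(Z;\hat Z|U)$, the
chain rule gives
\begin{equation}\label{eq:base}
\begin{gathered}
r+c\vartheta\le I(S\hat Z;Y|U),\qquad
A_{\rm s}=I(M;YS\hat Z|U)-I(M;Z|U),\\
A=I(X;YS\hat Z|U)+\min\{I(U;Z|V),\ I(US\hat Z;Y)-r\}.
\end{gathered}
\end{equation}

\emph{Step 2: A bit that the sender predicts better than the receiver.}
Since $\rho=0$, the chain $\hat Z\to XU\to Y'$ is Markov. Hence
$I(X;\hat Z|U)\ge c_0/2$. Partition $\mathbb R^k$ into the outside of a ball
and finitely many cells of diameter at most $d_0$, and let $[X]$ be the part
containing $X$. If the outer part has probability $\pi_0$, the Gaussian entropy
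bound gives
\[
I(X;Z|[X]U)\le\frac{d_0^2}{2N_2}+k\pi_0\,C\Big(\frac{P_1}{\pi_0N_2}\Big).
\]
By Chebyshev's inequality, one partition makes this at most $c_0/4$ for all
tuples. Then $I([X];\hat Z|U)\ge c_0/4$. Entropy is uniformly continuous on a
finite-dimensional simplex. So there is a part ${\cal E}$ for which
\[
f=\Pr\{X\in{\cal E}|\hat ZU\}-\Pr\{X\in{\cal E}|U\}
\]
satisfies $\E f^2\ge c$. Since $\E f^2=\E[f\,1_{\{X\in{\cal E}\}}]$, the
Cauchy--Schwarz inequality gives $\E(\E[f|XU])^2\ge c^2$.

Append to $\hat Z$ a random sign $\varphi$, generated from $(\hat Z,U)$, whose
conditional mean is a suitable multiple of $f$. This changes none of the
informations. Writing $\psi(X,U)=\E[\varphi|XU]$, we can arrange that
\[
\E[\varphi|U]=0,\qquad \E\psi^2=c_1\in(0,1).
\]
Let $X'$ be a conditionally independent copy of $X$ given $U$, and let $p_1$ be
the density of $\xi_1$. The density $p(y|u)$ of $Y'$ is at most $p_1(0)$. Hence
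\begin{align*}
\E\,{\rm Var}(\psi|Y'U)
&=\frac12\E\Big[(\psi(X,U)-\psi(X',U))^2
\int\frac{p_1(y-X)p_1(y-X')}{p(y|U)}\,dy\Big]\\
&\ge2^{-k/2-1}\,\E\big[(\psi(X,U)-\psi(X',U))^2e^{-|X-X'|^2/(4N_1)}\big].
\end{align*}
The squared difference is at most $4$ and has mean $2c_1$, while
$\E|X-X'|^2\le2kP_1$. By Chebyshev's inequality the right side is at least a
positive constant. As $\E[\varphi|YSU]=\E[\psi|Y'U]$, we conclude that
\begin{equation}\label{eq:c2}
\E(\E[\varphi|YU])^2\le c_2<c_1 .
\end{equation}

We also need $S$ to be random given $V$. By (\ref{eq:feas}),
\[
I(S;S+\xi_1|V)\ge I(S;Y|U)\ge I(X;\hat Z|YSU)\ge c_0/2 .
\]
So some coordinate vector $e$ satisfies
$I(e\cdot S;e\cdot(S+\xi_1)|V)\ge c_0/(2k)$. Let $S''$ be a conditionally
independent copy of $S$ given $V$, and put $F=e\cdot(S-S'')$. Conditioning on
$S''$ shows that this information is at most $I(F;F+e\cdot\xi_1)$. For any
$d_1>0$ and $\pi_1=\Pr\{|F|>d_1\}$, the latter is at most
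\[
h_2(\pi_1)+\frac{d_1^2}{2N_1}+\pi_1C\Big(\frac{2kP_2}{\pi_1N_1}\Big),
\]
where $h_2$ is the binary entropy. Taking a small constant $d_1$ shows that
$\pi_1\ge c$, and so $\E|F|\ge2c_3$. Put $g(S,V)=\E[{\rm sgn}\,F|SV]$. By
symmetry,
\begin{equation}\label{eq:g}
|g|\le1,\qquad \E[g|V]=0,\qquad \E[g\;e\cdot S]=\tfrac12\E|F|\ge c_3 .
\end{equation}

\emph{Step 3: A frame of $J+1$ letters.}
Let $J$ be large, and put
\[
\chi=c_1^J,\qquad \gamma=J^{-2},\qquad \eta=\gamma^2\chi .
\]
The first $J$ letters of a frame are independent copies of the base law. Put
$\Phi=\prod_{j\le J}\varphi_j$ and $\Psi=\prod_{j\le J}\psi(X_j,U_j)$. The
relay knows $\Phi$, and the sender knows $\Psi$. The sign $\Phi$ is uniform,
$\E\Psi=0$, and $\E\Psi^2=\E[\Psi\Phi]=\chi$. Therefore
$\E[\Psi|\Phi]=\chi\Phi$.

We mark the last letter by $*$. Draw $(U_*,M_*,X_*)$ independently from the
base law. Draw $S_*$ from $(1+\Phi g(s,V_*))\,p(s|V_*)$. Then
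$(U_*,M_*,X_*,S_*)$ has the base law. The signals actually transmitted in this
letter are
\[
X_*+\gamma\Psi e\quad\text{(sender)},\qquad
S_*-\gamma\chi\Phi e\quad\text{(relay)}.
\]
The sender's expected energy grows by $\eta$. By (\ref{eq:g}), the relay's
expected energy falls by at least $2c_3\gamma\chi-\gamma^2\chi^2$.

The relay subtracts $\gamma\chi\Phi e$ from its observation. With
$D=\gamma(\Psi-\chi\Phi)e$, the receiver and the relay then have
\[
Y_*=X_*+S_*+\xi_1+D,\qquad Z^\circ=X_*+\xi_2+D .
\]
We have $\E|D|^2\le\eta$ and $\E[D|U_*M_*X_*S_*]=0$. Expand the Gaussian noise
density to second order in $D$. The linear term averages to zero, so the law of
$(U_*,M_*,X_*,S_*,Y_*,Z^\circ)$ is within $O(\eta)$ of the base law in total
variation.

By a maximal coupling given $(U_*,S_*)$, the relay turns $Z^\circ$ into a
variable $Z_*$ such that $(U_*,S_*,Z_*)$ has exactly the base law and
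$\Pr\{Z_*\ne Z^\circ\}=O(\eta)$. It draws $\hat Z_*$ from $p(\hat z|Z_*,U_*)$.
Thus $I(Z_*;\hat Z_*|U_*)=r$, and the law of the whole last letter is within
$O(\eta)$ of the base law.

We claim that, in the last letter, each of
\[
I(M;YS\hat Z|U),\quad I(S\hat Z;Y|U),\quad I(US\hat Z;Y),\quad I(U;Z^\circ|V)
\]
is at least its base value minus $O(\eta\log\frac1\eta)$. Take $\eta'$ to be a
sufficiently large constant multiple of $\eta$. Write the base law as
$(1-\eta')\Pi_0+\eta'\Pi_1$ and the perturbed law as
$(1-\eta')\Pi_0+\eta'\Pi_2$. Conditioning on the mixture label changes a
mutual information by at most $h_2(\eta')$. So the loss is at most
$2h_2(\eta')$ plus $\eta'$ times the value under $\Pi_1$.

To bound that value, let $\Pi'$ be the base law with the channel replaced by
one that ignores its inputs and has output density proportional to
$(1+|y|^2)^{-k}(1+|z|^2)^{-k}$. All four informations vanish under $\Pi'$. So
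under $\Pi_1$ each is at most the divergence of $\Pi_1$ from $\Pi'$. Since
$\eta'\Pi_1$ is dominated by the base law, this divergence is at most
\[
\log\frac1{\eta'}+O(1)+k\,\E_{\Pi_1}\big[\log(1+|Y|^2)+\log(1+|Z|^2)\big]
=O\Big(\log\frac1\eta\Big).
\]
The last step uses Jensen's inequality and the fact that second moments under
$\Pi_1$ are $O(1/\eta)$. The claim follows.

Next we bound the dependence between the last letter and the others. For a
uniform sign $\Phi$ and any $F'$, we have $I(\Phi;F')\le\E(\E[\Phi|F'])^2$.
By (\ref{eq:c2}),
\begin{equation}\label{eq:dep}
I(U^JY^J;U_*Y_*)\le I(U^JY^J;\Phi)+I(D;D+\xi_1|\Phi)\le c_2^J+\frac{\eta}{2N_1}.
\end{equation}
Let bold letters denote whole frames. Let ${\bf T}=({\bf S},\hat{\bf Z})$, and
let ${\bf Z}$ be what the relay physically observes. There is a number
$\lambda=O(c_2^J+\eta\log\frac1\eta)$, independent of the tuple and of
$\vartheta$, such that
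\begin{equation}\label{eq:frame}
\begin{aligned}
I({\bf T};{\bf Y}|{\bf U})&\ge(J+1)I(S\hat Z;Y|U)-\lambda,\\
I({\bf UT};{\bf Y})&\ge(J+1)I(US\hat Z;Y)-\lambda,\\
I({\bf M};{\bf YT}|{\bf U})&\ge(J+1)I(M;YS\hat Z|U)-\lambda,\\
I({\bf M};{\bf Z}|{\bf U})&\le(J+1)I(M;Z|U)+\lambda .
\end{aligned}
\end{equation}
For the first two lines, $h({\bf Y}|{\bf U})$ and $h({\bf Y})$ fall short of
the sums over the letters by at most (\ref{eq:dep}), and $h({\bf Y}|{\bf UT})$
is at most the sum over the letters; now use the claim. The third line follows
from the claim and the conditional independence of the $M$'s given ${\bf U}$.
For the fourth, the last letter contributes at most
\[
I(M_*\Psi;X_*+\gamma\Psi e+\xi_2|U_*)\le I(M;Z|U)+\eta/(2N_2).
\]
Since $c_2<c_1$ and $\log\frac1\eta=O(J)$, both $\lambda$ and $\eta$ are
$o(\gamma\chi)$ as $J\to\infty$.

\emph{Step 4: Coding over frames.}
Choose $\vartheta=O(\lambda/J)$ so that (\ref{eq:base}) and (\ref{eq:frame})
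give
\begin{equation}\label{eq:slack}
(J+1)r<I({\bf T};{\bf Y}|{\bf U}).
\end{equation}
A block consists of $n$ frames. Its first phase carries the first $J$ letters
of all the frames, and its second phase carries the last letters. We use blocks
$b=1,\dots,B$. Rates are measured per frame.

In block $b$ the sender has a uniform message $w_b=(w',w'')$. The rate of $w'$
is zero or less than $J\,I(U;Z|V)$, and that of $w''$ is zero or less than
$I(U_*;Z^\circ|V_*)$. Let $R_w$ be their sum. The relay produces an index
$l_b=(l',l'')$, with rates slightly above $Jr$ and $r$. Let $R_l$ be their sum.
The values $w_0$ and $l_0$ are fixed. Each block has an independent codebook,
drawn letter by letter as follows.
\begin{itemize}
\item The $V$-words are indexed by $w_{b-1}$.
\item Given these, the $U$-words of the two phases are indexed by
$(w_{b-1},w')$ and $(w_{b-1},w'')$. The first-phase $S$-words are indexed by
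$(w_{b-1},l_{b-1})$.
\item For each $(w_{b-1},l_{b-1},w',l')$, a first-phase $\hat Z$-word is drawn
from $p(\hat z|u)$. It determines the signs $\Phi$. An $S_*$-word is then drawn
from $(1+\Phi g)\,p(s|v)$.
\item For each $(w_{b-1},l_{b-1},w_b,l_b)$, a $\hat Z_*$-word is drawn from
$p(\hat z|u)$.
\end{itemize}
The sender draws $({\bf M},{\bf X})$ letter by letter from $p(m,x|u)$. Both
nodes transmit as in Step 3.

After the first phase the relay decodes $w'$ and selects $l'$. After the second
it decodes $w''$ from $Z^\circ$, forms $Z_*$, and selects $l''$. It selects each
index with probability proportional to the likelihood of the sequence to be
compressed \cite{scp}. By the soft covering lemma, at any rate above the mutual
information the selected word and that sequence have a joint law, averaged over
the codebook, within $o(1)$ of the i.i.d.\ law in total variation. The words
among which the relay selects are conditionally independent of all earlier
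variables given the $U$-words. So, by induction over the phases and blocks, the
relay decodes correctly with probability tending to one, and the $n$ frames of
each block are within $o(1)$ of $n$ independent copies of the frame of Step 3.
The law of $S_*$ is always at most $2p(s|v)$, so the expected energies also
converge to those of Step 3.

At the end, the relay sends $(w_B,l_B)$ in a number of further channel uses
that is proportional to $n$ and independent of $B$. The receiver decodes
backward. Knowing $(w_b,l_b)$, it tests each candidate for $(w_{b-1},l_{b-1})$
against its observation in block $b$. If only $l_{b-1}$ is wrong, the
candidate's ${\bf T}$-word is conditionally independent of the observation
given the ${\bf U}$-word. If $w_{b-1}$ is wrong, both words are independent of
the observation. The divergences of the true frame law from these two laws are
at least $I({\bf T};{\bf Y}|{\bf U})$ and $I({\bf UT};{\bf Y})$. By Stein's
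lemma and the union bound, decoding succeeds with probability tending to one if
\[
R_l<I({\bf T};{\bf Y}|{\bf U}),\qquad R_w+R_l<I({\bf UT};{\bf Y}).
\]
By (\ref{eq:slack}), these conditions can be met with $R_w=0$. By
(\ref{eq:frame}) and the claim in Step 3, they can also be met with
\begin{equation}\label{eq:Rw}
R_w\ge(J+1)\min\{I(U;Z|V),\ I(US\hat Z;Y)-r\}-O(\lambda).
\end{equation}

\emph{Step 5: The resulting rates.}
We apply Lemma~\ref{lm:multi} to the whole transmission, of length $N$. Let
$\Omega$ consist of the codebooks and the relay's random seeds. Let $K$ consist
of all the $w_b$ and all the ${\bf M}$-sequences. Then
\[
I(K;Y^N|\Omega)\ge nB\,[R_w+I({\bf M};{\bf YT}|{\bf U})-o(1)].
\]
The term $R_w$ comes from Fano's inequality. For the other term, fix
$R<I({\bf M};{\bf YT}|{\bf U})$. Sum the conditional information density of
${\bf M}$ and $({\bf Y},{\bf T})$ over all frames, using the decoded
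${\bf T}$-words. This sum exceeds $nBR$ with probability tending to one. If the
${\bf M}$-sequences were conditionally independent of $Y^N$ given $\Omega$ and
the $w_b$, the probability would be at most $e^{-nBR}$. The data processing
inequality for divergence gives the stated bound.

For $\Crc$, choose $R_w$ as in (\ref{eq:Rw}). For $\Css$, choose $R_w=0$. Then
$\Omega$ determines the ${\bf U}$-words, and so
$I(K;Z^N|\Omega)=nB\,I({\bf M};{\bf Z}|{\bf U})$.

Let $n\to\infty$ and then $B\to\infty$. By (\ref{eq:base}) and
(\ref{eq:frame}), the rates per channel use are at least $A/k-O(\lambda/J)$ and
$A_{\rm s}/k-O(\lambda/J)$, including the loss $O(\vartheta)$ of Step 1. Put
\[
t=\frac{c_3\gamma\chi}{k(J+1)}.
\]
For large $J$ the relay's power is below $P_2-t$. The sender's extra power
$\eta/(k(J+1))$ and the rate loss $O(\lambda/J)$ are both $o(t)$. Hence one
sufficiently large $J$, the same for all tuples, proves the lemma.
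\hfill\IEEEQED

\end{document}
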